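\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title[Obstructions to SKT and tamed symplectic structures]{Short proofs of obstructions to SKT and tamed symplectic structures on solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
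We give a short proof of the theorem of Fino, Kasuya and Vezzoni which excludes taming symplectic forms and SKT metrics on semidirect products defined by a complex-linear action not of type (I). The proof evaluates $d\Omega$ and $dd^c\omega$ on one eigenvector and its conjugate. It uses only Lie's theorem and needs fewer hypotheses than the original. A second argument, which is also linear algebra, recovers together their results on invariant nilpotent complements, abelian complex structures and almost-abelian solvmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a complex manifold. One says that a symplectic form $\Omega$ {\em tames} $J$ when
$$
\Omega(X,JX)>0
$$
for all tangent vectors $X\neq0$. The $(1,1)$-part $\omega$ of such a form defines a Hermitian metric with $\partial\bar\partial\omega=0$, and metrics with this property are called {\em strong K\"ahler with torsion} (SKT). Streets and Tian \cite{ST} asked whether a compact complex manifold with a taming symplectic form must be K\"ahler. This holds for surfaces \cite{LZ,ST}, and a proof in all dimensions has been announced in the recent preprint \cite{CZ2}.

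Much of the work on this question concerns {\em complex solvmanifolds} $(G/\Gamma,J)$. Here $G$ is a simply connected solvable Lie group, $\Gamma$ is a lattice acting on the left, and $J$ comes from a left-invariant complex structure. Nilmanifolds were treated by Enrietti, Fino and Vezzoni \cite{EFV}, and several classes of solvmanifolds by Fino, Kasuya and Vezzoni \cite{FKV}. Later results cover the completely solvable \cite{FK}, almost-abelian \cite{FP} and $2$-step solvable \cite{CZ1} cases. Cao and Chen \cite{CC} have now settled the question for all unimodular Lie algebras by maximizing a volume functional, following an idea of Kwong \cite{Kw}.

A real representation $\phi$ of a Lie algebra is of {\em type (I)} if no $\phi(X)$ has an eigenvalue with non-zero real part. A Lie algebra is of type (I) if its adjoint representation is. Our purpose is to give a short proof of the first main theorem of \cite{FKV}, in the following form.

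\begin{theorem}\label{main}
Let $\g$ be a real Lie algebra with a complex structure $J$. Let $\s$ and $\h$ be subalgebras with $[\s,\h]\subset\h$, and write $\phi(X)=\ad_X|_{\h}$ for $X\in\s$. Assume that
\begin{enumerate}
\item[1)] $\phi$ is not of type (I);
\item[2)] $J\h\subset\h$;
\item[3)] $\phi(X)$ commutes with $J|_{\h}$ for every $X\in\s$.
\end{enumerate}
Then no symplectic form on $\g$ tames $J$. If in addition $\s$ is nilpotent and $J\s\subset\s$, then no $J$-Hermitian metric on $\g$ is SKT.
\end{theorem}

Theorem 1.1 of \cite{FKV} is the special case in which $\g=\s\ltimes_\phi\h$, $\s$ is solvable and $\phi(\s)$ is nilpotent. The results of \cite{CC,CZ2} do not contain it, since it does not assume unimodularity and also concerns SKT metrics. A direct proof for groups $\C\ltimes\C^{n-1}$ is given in \cite[Proposition 2.2]{AOUV}. We know of no earlier proof of the full statement other than the original one.

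The underlying idea is due to \cite{FKV}: a weight with non-zero real part, whose weight space commutes with its conjugate, forces the $2$-form to vanish on a complex line. In that paper the weight is found by an iteration based on the Jordan decomposition of $\phi$. The operators $d$ and $dd^c$ are then followed through the weight decomposition of $\bigwedge\g_\C^*$ in triangular bases, separately for real and non-real weights, and the SKT case ends with Dixmier's vanishing theorem \cite{Dix}. We take instead an eigenvector $Z$ whose eigenvalue has {\em maximal real part}. Then $[Z,\bar Z]=0$ automatically, and each assertion follows from one evaluation of a form on $Z$ and $\bar Z$. None of the steps just listed is needed.

\medskip
The other three theorems of \cite{FKV} concern solvmanifolds. For completeness we also derive them from a single statement.

\begin{theorem}\label{structure}
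Let $\g$ be a unimodular solvable Lie algebra with a complex structure $J$ tamed by a symplectic form. Then $\g=\fa\ltimes[\g,\g]$, where both factors are abelian and $J$-invariant, and $\fa$ acts by skew-Hermitian endomorphisms for some Hermitian metric on $[\g,\g]$. In particular, $(\g,J)$ has a K\"ahler metric and $\g$ is of type (I).
\end{theorem}

Recall that $J$ is {\em abelian} if $[JX,JY]=[X,Y]$ for all $X,Y\in\g$.

\begin{cor}\label{solv}
Let $(G/\Gamma,J)$ be a complex solvmanifold with a symplectic form taming $J$. Then it has an invariant K\"ahler metric and $\g$ is of type (I). If $J$ is abelian, then $(G/\Gamma,J)$ is a complex torus.
\end{cor}

This contains Theorems 1.2, 1.3 and 1.4 of \cite{FKV}. The six-dimensional case of the last one is understood as it is proved in \cite[Section 7]{FKV}, with the conclusion that the manifold is K\"ahler. The statement of Theorem \ref{structure} is not new: it follows from \cite{CC} and the classical structure theory of unimodular K\"ahler Lie groups \cite{Hano,Mil}. The proof given here uses neither of these, and it reproves the nilpotent case \cite{EFV} along the way.

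\section{Preliminary results on eigenvectors}

Lie algebras are finite-dimensional, and brackets and forms are extended complex-linearly. Complex structures are integrable, that is,
\begin{equation}\label{nij}
[JX,JY]=[X,Y]+J[JX,Y]+J[X,JY],
\end{equation}
or equivalently the $i$-eigenspace $\g^{1,0}\subset\g_\C$ of $J$ is a subalgebra. For a $k$-form $\alpha$ we put $J\alpha=\alpha(J\cdot,\dots,J\cdot)$ and
\begin{equation}\label{d}
d\alpha(X_0,\dots,X_k)=\sum_{p<q}(-1)^{p+q}
\alpha([X_p,X_q],X_0,\dots,\widehat{X_p},\dots,\widehat{X_q},\dots,X_k).
\end{equation}
With $d^c=J^{-1}dJ$, a $(1,1)$-form satisfies $dd^c\omega=-dJd\omega$. So the SKT condition reads $dJd\omega=0$.

Let $\Omega$ be a taming form or the fundamental form of a Hermitian metric. Every non-zero $Z\in\g^{1,0}$ can be written as $U-iJU$ with $0\neq U\in\g$, and
\begin{equation}\label{pos}
\Omega(Z,\bar Z)=2i\,\Omega(U,JU)\neq0 .
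\end{equation}

\begin{lemma}\label{eigen}
Under the hypotheses 1), 2), 3) of Theorem \ref{main}, there are $X\in\s$, a non-zero $Z\in\h^{1,0}$ and $\mu\in\C$ such that
$$
[X,Z]=\mu Z,\qquad \re\mu>0,\qquad [Z,\bar Z]=0 .
$$
If $\s$ is nilpotent, $Z$ can be taken to be a common eigenvector of $\phi(\s)$.
\end{lemma}

\begin{proof}
Choose $X\in\s$ such that $D=\phi(X)$ has an eigenvalue with positive real part, changing the sign of $X$ if necessary. Let $\mu$ be an eigenvalue of $D$ on $\h_\C$ with maximal real part. The real operator $D$ preserves $\h^{1,0}$ and its conjugate $\h^{0,1}$. After replacing $\mu$ by $\bar\mu$ if necessary, it therefore has a $\mu$-eigenvector in $\h^{1,0}$. For any such eigenvector $Z$, the derivation rule gives
$$
D[Z,\bar Z]=(2\re\mu)\,[Z,\bar Z].
$$
By maximality $2\re\mu$ is not an eigenvalue of $D$, so $[Z,\bar Z]=0$.

If $\s$ is nilpotent, then $\phi(\s)$ preserves the generalized $\mu$-eigenspace of $D$ in $\h^{1,0}$, because
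$$
(D-\mu)^m\phi(Y)=\sum_{j=0}^m\binom mj\,\phi(\ad_X^jY)\,(D-\mu)^{m-j}.
$$
Lie's theorem gives a common eigenvector $Z$ of $\phi(\s)$ in this space, and its $D$-eigenvalue is $\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$, $Z$ and $\mu$ as in Lemma \ref{eigen}. If $\Omega$ is a real $2$-form which is positive on complex lines, then \eqref{d} and \eqref{pos} give
$$
d\Omega(X,Z,\bar Z)=-\Omega([X,Z],\bar Z)-\Omega(Z,[X,\bar Z])
=-(2\re\mu)\,\Omega(Z,\bar Z)\neq0 .
$$
So $\Omega$ is not closed, which proves the first assertion.

\medskip
Now let $\s$ be nilpotent and $J$-invariant. Take $Z$ to be a common eigenvector, say $[Y,Z]=\lambda(Y)Z$ for $Y\in\s$. The real $1$-form $\theta=2\re\lambda$ on $\s$ vanishes on $[\s,\s]$, and $\theta(X)>0$.

Let $\omega$ be the fundamental form of a Hermitian metric, and put $c=\omega(Z,\bar Z)\neq0$ and $\gamma=Jd\omega$. Since $JZ=iZ$ and $J\bar Z=-i\bar Z$, the computation above gives
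$$
\gamma(Y,Z,\bar Z)=d\omega(JY,Z,\bar Z)=-c\,\theta(JY),\qquad Y\in\s .
$$
Applying \eqref{d} once more, and using $[Z,\bar Z]=0$, we get
\begin{equation}\label{skt}
\begin{aligned}
d\gamma(X,Y,Z,\bar Z)
&=-\gamma([X,Y],Z,\bar Z)-\theta(X)\gamma(Y,Z,\bar Z)+\theta(Y)\gamma(X,Z,\bar Z)\\
&=c\,\big(\theta(J[X,Y])+\theta(X)\theta(JY)-\theta(Y)\theta(JX)\big).
\end{aligned}
\end{equation}
Suppose that the metric is SKT, so that $d\gamma=0$. For $Y\in\ker\theta$ we obtain $\theta(J[X,Y])=-\theta(X)\theta(JY)$. Since $[X,Y]$ is again in $\ker\theta$, we may iterate:
$$
\theta(J\ad_X^kY)=(-\theta(X))^k\,\theta(JY),\qquad k\geq1 .
$$
The left-hand side vanishes for large $k$, because $\s$ is nilpotent. Hence $\theta(JY)=0$ for every $Y\in\ker\theta$. Thus $\ker\theta$ is a $J$-invariant real hyperplane of $\s$, which is impossible since its dimension is odd.
\end{proof}

\section{Examples}\label{examples}

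Let $M=G/\Gamma$ be a compact quotient of a Lie group by a discrete subgroup, with an invariant complex structure $J$. Then $\g$ is unimodular \cite[Lemma 6.2]{Mil}. Moreover, a taming symplectic form or an SKT metric on $M$ yields one on $\g$. Indeed, evaluating a form on invariant vector fields and integrating over $M$ against the Haar measure commutes with $d$ and $J$ and preserves positivity (see \cite{Bel} and \cite[Lemma 3.2]{EFV}). So Theorem \ref{main} applies to such quotients. We illustrate this with two applications taken from \cite{FKV}.

\begin{ex}[Complex parallelizable manifolds]
Let $\g$ be a complex Lie algebra which is not nilpotent. By Engel's theorem some $\ad_X$ has a non-zero eigenvalue, and after multiplying $X$ by a complex number this eigenvalue is $1$. Theorem \ref{main} applies with $\s=\C X$ and $\h=\g$. Hence no compact quotient $G/\Gamma$ carries an SKT metric.
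\end{ex}

\begin{ex}[Oeljeklaus--Toma manifolds]
By \cite{Kas}, the manifolds of type $(s,t)$ constructed in \cite{OT} are complex solvmanifolds with $\g=\s\ltimes_\phi\C^t$. Here $\s$ has a basis $A_j$, $B_j=JA_j$ $(1\leq j\leq s)$ whose only non-zero brackets are $[A_j,B_j]=B_j$. It acts on the abelian $J$-invariant ideal $\C^t$ by complex diagonal matrices. Unimodularity forces the real trace of $\phi(A_j)$ to be $-1$, so $\phi$ is not of type (I). Therefore no symplectic form tames $J$.

The identity \eqref{skt} holds for any $X,Y\in\s$ and any common eigenvector $Z\in\h^{1,0}$ with $[Z,\bar Z]=0$, whether or not $\s$ is nilpotent. For $t=1$ we have $\theta(A_j)=-1$ and $\theta(B_j)=0$. If $s\geq2$, this gives $d\gamma(A_1,B_2,Z,\bar Z)=-c\neq0$, so there is no SKT metric, as in \cite[Proposition 4.1]{FKV}.
\end{ex}

\section{Proof of Theorem \ref{structure}}

The following lemma rests on the familiar device of multiplying an exact form by a power of the taming form. Here the exact form need not be semipositive. The last assertion uses the orthogonality of the center and the commutator, as in \cite[Lemma 3.1]{EFV}.

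\begin{lemma}\label{exact}
Let $\g$ be a unimodular Lie algebra with a complex structure $J$ tamed by a symplectic form $\Omega$. Then every exact real $(1,1)$-form on $\g$ is zero. Moreover, $[\g,\g]$ is $J$-invariant and contains no non-zero central element of $\g$.
\end{lemma}

\begin{proof}
Let $\dim\g=2n$, and suppose that $\beta=d\alpha$ has type $(1,1)$ and rank $2k>0$. Its kernel $K$ is $J$-invariant, so $\Omega$ is non-degenerate on $K$. Since $\beta^k$ is the pull-back of a volume form of $\g/K$, it follows that
$$
0\neq\beta^k\wedge\Omega^{n-k}=d(\alpha\wedge\beta^{k-1}\wedge\Omega^{n-k}).
$$
This is impossible, as all $(2n-1)$-forms on a unimodular Lie algebra are closed.

If a $1$-form $\alpha$ vanishes on $[\g,\g]$, then \eqref{nij} gives $\alpha(J[JX,JY])=\alpha(J[X,Y])$. So $dJ\alpha$ has type $(1,1)$ and must be zero, which means that $\alpha$ vanishes on $J[\g,\g]$. Hence $[\g,\g]$ is $J$-invariant.

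Finally, if $Y$ is central, then $d\Omega=0$ gives $\Omega(Y,[\g,\g])=0$. If also $Y\in[\g,\g]$, we get $\Omega(Y,JY)=0$, so $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\Omega$ be the taming form and put $\fv=[\g,\g]$. This ideal is nilpotent, hence unimodular, and it is $J$-invariant by Lemma \ref{exact}. So the lemma also applies to $\fv$, and shows that $[\fv,\fv]$ meets the center of $\fv$ trivially. As $\fv$ is nilpotent, it must be abelian. Consequently the operators $\rho(X)=\ad_X|_{\fv}$, $X\in\g$, commute with each other, and $d\Omega=0$ gives
\begin{equation}\label{inv}
\Omega(\rho(X)u,w)+\Omega(u,\rho(X)w)=0,\qquad u,w\in\fv .
\end{equation}

\medskip
\noindent{\em Step 1: each $\rho(X)$ commutes with $J$.}
We adapt the usual proof that an invariant subspace of a normal matrix is invariant under its adjoint. By \eqref{pos}, the Hermitian form $h(u,w)=-i\,\Omega(u,\bar w)$ on $\fv_\C$ is positive definite on $P=\fv^{1,0}$ and negative definite on $\bar P$. By Sylvester's law it is also negative definite on the $h$-orthogonal complement $Q$ of $P$.

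Let $Z\in\g^{1,0}$ and $T=\rho(Z)$. Integrability gives $TP\subset P$. By \eqref{inv}, the $h$-adjoint of $T$ is $T^*=-\rho(\bar Z)$, which commutes with $T$. In bases of $P$ and $Q$ that are orthonormal for $h$ and $-h$ respectively,
$$
T=\begin{pmatrix}A&B\\0&C\end{pmatrix},\qquad
T^*=\begin{pmatrix}A^\dagger&0\\-B^\dagger&C^\dagger\end{pmatrix},
$$
where $\dagger$ is the conjugate transpose. The upper left block of $TT^*=T^*T$ reads $AA^\dagger-BB^\dagger=A^\dagger A$, and taking traces gives $B=0$. Thus $\rho(\bar Z)$ preserves $P$ too. So every $\rho(X)$, $X\in\g$, preserves $P$, that is, it commutes with $J$.

By \eqref{inv}, the $\rho(X)$ are now commuting skew-Hermitian operators for the metric on $\fv$ with fundamental form $\omega_{\fv}=(\Omega|_{\fv})^{1,1}$.

\medskip
\noindent{\em Step 2: $\fv$ has a $J$-invariant abelian complement.}
Diagonalize simultaneously: $\fv$ is a direct sum of complex lines $L_j$ with $\rho(X)|_{L_j}=\lambda_j(X)J$ for some $\lambda_j\in\g^*$. No $L_j$ is central, by Lemma \ref{exact}, so no $\lambda_j$ is zero. Fix $X\in\g$ with $\lambda_j(X)\neq0$ for all $j$, and consider
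$$
E=\ad_{JX}-J\ad_X\colon\g\longrightarrow\fv .
$$
On $L_j$ it acts as $\lambda_j(X)+\lambda_j(JX)J$, which is invertible. Hence $\g=\fa\oplus\fv$ with $\fa=\ker E$. Equation \eqref{nij} says that $E$ commutes with $J$, so $\fa$ is $J$-invariant. By Step 1 and the Jacobi identity,
$$
J[X,[Y,W]]=[J[X,Y],W]+[Y,J[X,W]],\qquad Y,W\in\g .
$$
Thus $E$ is a derivation and $\fa$ is a subalgebra. Finally $[\fa,\fa]\subset\fa\cap\fv=0$.

\medskip
This proves the decomposition. For any positive $(1,1)$-form $\omega_{\fa}$ on $\fa$, the form $\omega_{\fa}\oplus\omega_{\fv}$ is positive and of type $(1,1)$. It is closed by \eqref{d}, since both factors are abelian and $\omega_{\fv}$ is $\fa$-invariant. Each $\ad_X$ is skew-Hermitian on $\fv$ and zero on $\g/\fv$, so $\g$ is of type (I).
\end{proof}

\begin{proof}[Proof of Corollary \ref{solv}]
As recalled in Section \ref{examples}, $\g$ is unimodular and carries a symplectic form taming $J$. Theorem \ref{structure} gives the first assertion. If $J$ is abelian, then $d\alpha$ has type $(1,1)$ for every $\alpha\in\g^*$, so it vanishes by Lemma \ref{exact}. Hence $\g$ is abelian and $(G/\Gamma,J)$ is a complex torus.
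\end{proof}

\end{document}
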